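\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Re{\mathop{\rm Re}}

\begin{document}

\title{\bf\Large A short proof of the Calogero--anyon mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ouvry and Polychronakos showed, for integer coupling $g$, that a kernel built from Calogero scattering states maps the harmonic Calogero eigenstates to lowest Landau level anyon states. We give an elementary proof, with the exact normalization, for every real $g\ge0$. The anyonic factor is obtained by evaluating one Gaussian integral at its peak.
\end{abstract}

\section{Introduction}

Fractional statistics is realized in the plane by anyons \cite{LM} and on the line by Calogero particles \cite{Cal,P89}. In a harmonic trap the two systems have the same spectrum, up to a shift, once the anyons are restricted to the states that come from the lowest Landau level (LLL) \cite{BHKV,Ouv}. Ouvry and Polychronakos \cite{OP} extended this correspondence to the wavefunctions by means of an integral kernel. Their derivation uses a chain of operators that raise the coupling $g$ one unit at a time, the intertwining relations of these operators with and without the trap, and a symmetry of the scattering states between positions and momenta. It requires $g$ to be an integer, and they left the general case open. Related integral identities at integer coupling follow from the theory of Baker--Akhiezer functions \cite{FHV}.

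The difficulty lies in the normalization. For eigenfunctions normalized {\it at the origin}, the Gaussian integrals involved are classical for all $g\ge 0$ \cite{D91,dJ,BF}. Scattering states are normalized {\it at infinity}, and the anyonic factor is the ratio of the two normalizations. The closest earlier work is that of R\"osler and de Jeu \cite{RdJ}, who computed this ratio for one of the $N!$ asymptotic plane waves. Combined with the classical integrals, their result already gives the mapping for real $g$, with the state normalized by that one wave. Their proof uses a Levinson-type theorem along a class of curves, an interpolation between curves, the position-momentum symmetry, the Phragm\'en--Lindel\"of principle, and a separate short-time theorem for the heat kernel \cite{R00}. They posed as open problems the removal of this last input and the computation of the other amplitudes.

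We replace both routes by two observations. First, all $N!$ plane waves and the region of real exponential growth lie in one connected complex cone, on which an explicit substitution shows that the eigenfunction has a single asymptotic amplitude. The scattering phases are then just the phases of a Vandermonde power. Second, the Gaussian integral that has to be computed anyway determines this amplitude, because at large imaginary momenta it concentrates at one point. No shift operators, position-momentum symmetry, Phragm\'en--Lindel\"of argument or heat kernel estimates are needed.

Several ingredients are borrowed, and are reproved below. The first-order system and the growth bound come from \cite{dJ,RdJ}, and the power series construction follows \cite{D91,DJO}. Substitutions close to the identity are a standard tool of asymptotic integration \cite{East}, applied to this system in \cite{Lan}. The same Gaussian concentration appears in \cite{Voit}, where the amplitude is an input. The scattering phases are well known in physics \cite{P89}; for the Stokes constants of the system along a ray, see \cite{Res}.

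\section{The LLL-anyon and Calogero models}

Fix a real $g\ge0$ and set the trap frequency to $1$. We write
\[
x\cdot z=\sum_j x_jz_j,\quad [x^2]=x\cdot x,\quad x_{jk}=x_j-x_k,\quad
\Delta_x=\prod_{j>k}x_{jk},\quad \gamma={gN(N-1)\over2}.
\]
The wedge $x_1<\dots<x_N$ is denoted by $W$. For $\sigma\in S_N$ we put $x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(N)})$ and let $c(\sigma)$ be the number of inversions of $\sigma$.

With their Gaussian factor removed, the LLL states of $N$ anyons of statistics $g$ are
\[
\Delta_z^g\,m_\ell(z),\qquad m_\ell(z)=\sum_{\sigma\in S_N}\prod_j z_{\sigma(j)}^{\ell_j},
\]
with integers $0\le\ell_1\le\dots\le\ell_N$. On the Calogero side, let $M_{jk}$ exchange $x_j$ and $x_k$, and define
\[
D_j=\partial_j+g\sum_{k\ne j}{1\over x_{jk}}(1-M_{jk}),\qquad
\Pi_j=|\Delta_x|^g D_j|\Delta_x|^{-g},\qquad a_j^+=\Pi_j-x_j .
\]
The only fact about these operators that the proof takes from the literature is $[D_j,D_k]=0$ \cite{D89,P92}. On symmetric functions $-{1\over2}\sum_j\Pi_j^2$ is the free Calogero Hamiltonian $-{1\over2}\sum_j\partial_j^2+\sum_{j<k}g(g-1)/x_{jk}^2$. The eigenstates in the trap \cite{P92,BHV}, normalized as in \cite{OP}, are
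\begin{align}
\psi_\ell&=2^\gamma\pi^{-N/2}\,m_\ell(ia^+)\,|\Delta_x|^g e^{-[x^2]/2}\nonumber\\
&=2^\gamma\pi^{-N/2}\,|\Delta_x|^g e^{[x^2]/2}\,m_\ell(iD)\,e^{-[x^2]}.\label{psi}
\end{align}

The scattering state $h_g[x,z]$ with momenta $z\in W$ is the sum, over permutations of the particles, of a joint eigenfunction of the $\Pi_j$ with eigenvalues $iz_j$. It is required to be $|\Delta_x|^g$ times a smooth function, and to satisfy
\be\label{asym}
h_g[x,z]=e^{-i\pi\gamma/2}\sum_{\sigma\in S_N}e^{i\pi g\,c(\sigma)}\,e^{i x_\sigma\cdot z}+o(1)
\ee
as $x\to\infty$ along rays in $W$.

\section{The mapping kernel}

The statement to be proved is the main result of \cite{OP}, without the restriction to integer $g$.

\medskip\noindent
{\bf Theorem.} {\it For every real $g\ge0$ and $z\in W$, the state $h_g$ exists and is unique, and for all $\ell$}
\be\label{map}
\int_W e^{[z^2]/4}\,e^{-[x^2]/2}\,h_g[x,z]\,\psi_\ell[x]\,[dx]=\Delta_z^g\,m_\ell(z).
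\ee

Section 3.1 illustrates the idea and is not used afterwards. The proof is in Section 3.2. Section 3.3 supplies two facts that \cite{OP} takes for granted: the existence of a regular joint eigenfunction, and the uniqueness of $h_g$.

\subsection{The 2-body kernel}

In the relative coordinate, the scattering state is $h_g(u)=\sqrt{2\pi u}\,J_{g-1/2}(u)=u^g\phi(iu)$ with $u=xz$. Here $\phi$ is even and entire, $(u^{2g}\phi')'=u^{2g}\phi$, and $f(u)=u^ge^{-u}\phi(u)$ tends to $1$ as $u\to+\infty$. One integration by parts shows that
\[
q(s)=\int_0^\infty x^{2g}e^{-x^2/2}\phi(sx)\,dx
\]
satisfies $q'=sq$. So $e^{-s^2/2}q(s)$ is constant, and we may evaluate it as $s\to+\infty$:
\[
e^{-s^2/2}q(s)=\int_0^\infty e^{-(x-s)^2/2}\,(x/s)^g f(sx)\,dx\ \longrightarrow\ \sqrt{2\pi}.
\]
Setting $s=iz$ gives $\int_0^\infty x^ge^{-x^2/2}h_g(xz)\,dx=\sqrt{2\pi}\,z^ge^{-z^2/2}$, which exhibits the anyonic factor $z^g$.

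\subsection{The $N$-body kernel}

We start from the regular joint eigenfunction of the $D_j$, known as the Dunkl kernel \cite{D91}. It is an entire function on $\C^N\times\C^N$ with $|E(x,z)|\le\sqrt{N!}\,e^{|x||z|}$ and
\be\label{E}
D_jE(x,z)=z_jE(x,z),\qquad E(0,z)=1,\qquad E(x_\sigma,z_\sigma)=E(x,z).
\ee
Fix $z\in W$, let $y$ run over the $N!$ rearrangements of $z$, and put
\[
\Phi(x)=\sum_\sigma E(x_\sigma,z)=\sum_yE(x,y).
\]
The function $|\Delta_x|^g\Phi(ix)$ has all the properties required of $h_g$ except possibly (\ref{asym}). We compute its Gaussian integrals, show that it satisfies (\ref{asym}) up to an amplitude $A$, and then find $A$.

\paragraph{The Gaussian integral.}
Let $E_s(x)=E(sx,z)$, so that $D_jE_s=sz_jE_s$. From the definition of $D_j$,
\be\label{euler}
\sum_jx_jD_j=\sum_j x_j\partial_j+B,\qquad B=g\sum_{j<k}(1-M_{jk}),
\ee
and therefore
\be\label{ray}
\partial_sE_s=(x\cdot z-B/s)\,E_s .
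\ee
Note that $B\ge0$ for any permutation invariant scalar product. For $x\in W$ the rearrangement inequality gives $x_\sigma\cdot z\le x\cdot z$, so by (\ref{ray}) the quantity $e^{-2s\,x\cdot z}\sum_\sigma|E_s(x_\sigma)|^2$ is nonincreasing for $s\ge0$. Hence
\be\label{bound}
|\Phi(x)|\le N!\,e^{x\cdot z}\qquad(x\in W).
\ee

The $D_j$ are antisymmetric on $\R^N$ for the weight $w=|\Delta_x|^{2g}$. Indeed, let $u$ be a polynomial times $e^{-[x^2]}$ and let $v=E_s$. Then
\[
w\,(uD_jv+vD_ju)=\partial_j(wuv)-\sum_{k\ne j}{gw\over x_{jk}}\,(uM_{jk}v+vM_{jk}u),
\]
and each term on the right is integrable and is either a total derivative or odd under $M_{jk}$. Now consider the entire function
\[
Q(s)=\int_{\R^N}w\,e^{-[x^2]}E_s\,[dx]=\int_W\Delta_x^{2g}e^{-[x^2]}\Phi(sx)\,[dx],\qquad Q(0)>0 .
\]
Differentiate it using (\ref{ray}). The term with $B$ integrates to zero by symmetry. Since $x_je^{-[x^2]}=-{1\over2}D_je^{-[x^2]}$, moving $D_j$ onto $E_s$ gives $Q'={1\over2}s[z^2]\,Q$. Thus
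\be\label{Q}
Q(s)=Q(0)\,e^{s^2[z^2]/4}.
\ee
In the same way, unfolding the wedge to $\R^N$ and moving the operator $m_\ell(iD)$ in (\ref{psi}) onto $E(ix,z)$ gives
\be\label{red}
\int_W e^{-[x^2]/2}\,\Delta_x^g\Phi(ix)\,\psi_\ell\,[dx]
=2^\gamma\pi^{-N/2}\,m_\ell(z)\,Q(0)\,e^{-[z^2]/4}.
\ee

\paragraph{The plane waves.}
Consider the complex cone
\[
T=\{x\in\C^N:\ \Re x_1\le\dots\le\Re x_N,\ \ x_j\ne x_k\ \hbox{for}\ j\ne k\}.
\]
It contains $W$, and also $ix_\sigma$ for every $x\in W$ and every $\sigma$. The segment from any point of $T$ to $z$ stays in $T$. On $T$ we define $\Delta_x^g=\prod_{j>k}x_{jk}^g$ by principal powers, and set
\[
F_y(x)=\Delta_x^g\,e^{-x\cdot z}E(x,y).
\]
We claim that there is a number $A$, independent of $\xi$, such that as $r\to+\infty$
\be\label{lim}
F_z(r\xi)\to A\quad(\xi\in T),\qquad F_y(r\xi)\to0\quad(\xi\in W,\ y\ne z),
\ee
uniformly for $\xi$ in compact sets.

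Let $y^{jk}$ be $y$ with its entries $j$ and $k$ exchanged. Equations (\ref{E}) say that
\be\label{sys}
dF_y=F_y\,(y-z)\cdot dx+g\sum_{j<k}F_{y^{jk}}\,{dx_{jk}\over x_{jk}} .
\ee
We remove the slowly decaying sum by the substitution
\[
G_y=F_y+g\sum_{j<k}{F_{y^{jk}}\over x_{jk}\,y_{jk}} .
\]
Take a compact set $K\subset T$, enlarged to contain the segments from its points to $z$, and let $x\in rK$ with $r$ large. Then $1/x_{jk}=O(1/r)$, so the vectors $F=(F_y)$ and $G=(G_y)$ satisfy $|F-G|=O(1/r)\,|G|$. Differentiate $G_y$ using (\ref{sys}) and the identity
\[
(y^{jk}-z)\cdot dx=(y-z)\cdot dx-y_{jk}\,dx_{jk} .
\]
The last term cancels the sum in (\ref{sys}), and we are left with
\be\label{G}
dG_y=G_y\,(y-z)\cdot dx+O(r^{-2})\,|G|\,|dx| .
\ee

For $\xi\in K$ the rearrangement inequality gives $\Re\,(y-z)\cdot\xi\le0$. So along $x=r\xi$ we have $\partial_r|G|^2\le O(r^{-2})|G|^2$, and $G$ is bounded, uniformly in $\xi$. For $y=z$, equation (\ref{G}) now reads $dG_z=O(r^{-2})|dx|$. Hence $G_z(rz)$ has a limit $A$, and $G_z(r\xi)-G_z(rz)=O(1/r)$, because the segment from $rz$ to $r\xi$ has length $O(r)$. For $y\ne z$ and $\xi$ in a compact subset of $W$, it reads $\partial_rG_y=-\mu G_y+O(r^{-2})$, where $\mu=(z-y)\cdot\xi$ is bounded below by a positive constant. Hence $G_y\to0$, and (\ref{lim}) is proved.

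Now let $x\in W$. Each factor of $\Delta_{ix_\sigma}$ has argument $\pi/2$, except for $c(\sigma)$ of them, which have argument $-\pi/2$. Therefore
\be\label{waves}
\Delta_x^g\,\Phi(ix)=e^{-i\pi\gamma/2}\sum_\sigma e^{i\pi g\,c(\sigma)}\,e^{ix_\sigma\cdot z}\,F_z(ix_\sigma).
\ee
By (\ref{lim}), all the $F_z(ix_\sigma)$ tend to $A$ along rays. So (\ref{waves}) is asymptotic to $A$ times the sum of plane waves in (\ref{asym}).

\paragraph{The amplitude.}
Put $s=2t>0$ in (\ref{Q}), substitute $x=t\xi$ in the integral over $W$, and complete the square:
\[
Q(0)=2^{-\gamma}\int_W t^Ne^{-t^2[(\xi-z)^2]}\ \Delta_\xi^g\,\sum_yF_y(2t^2\xi)\,[d\xi] .
\]
As $t\to\infty$, the Gaussian concentrates at $\xi=z$ with mass $\pi^{N/2}$. On a small closed ball around $z$, the sum over $y$ tends uniformly to $A$ by (\ref{lim}). Outside the ball its modulus is at most $N!\,(2t^2)^\gamma\Delta_\xi^g$ by (\ref{bound}), so that region contributes an exponentially small amount. Thus
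\be\label{A}
Q(0)=2^{-\gamma}\pi^{N/2}\,\Delta_z^g\,A .
\ee
In particular $A\ne0$, and by (\ref{waves}) the scattering state is
\be\label{h}
h_g[x,z]={1\over A}\,\Delta_x^g\,\Phi(ix)={\pi^{N/2}\over2^\gamma Q(0)}\,\Delta_x^g\,\Delta_z^g\sum_\sigma E(ix_\sigma,z).
\ee
Dividing (\ref{red}) by $A$ and using (\ref{A}) gives the mapping relation (\ref{map}).

\subsection{Existence and uniqueness}

To construct $E$, define homogeneous polynomials $e_n$ of degree $n$ in $x$ by
\[
e_{-1}=0,\qquad e_0=1,\qquad (n+B)\,e_n=(x\cdot z)\,e_{n-1}\quad(n\ge1).
\]
This is possible because $B\ge0$. For the same reason, the seminorm $\|f\|^2=\sum_\sigma|f(x_\sigma)|^2$ at any $x\in\C^N$ satisfies $n\|e_n\|\le|x||z|\,\|e_{n-1}\|$. So $E=\sum_ne_n$ is entire and obeys the stated bound. It is invariant under simultaneous permutations of $x$ and $z$, since $B$ commutes with permutations.

It remains to show that $v_j=D_je_n-z_je_{n-1}$ vanishes. This is clear for $n=0$; assume it for $n-1$. Then $D_jv_k=D_kv_j$ by commutativity, and $\sum_kx_kv_k=0$ by (\ref{euler}). Apply $D_j$ to the last equation, using $[D_j,x_j]=1+g\sum_{k\ne j}M_{jk}$, $[D_j,x_k]=-gM_{jk}$ for $k\neq j$, and (\ref{euler}):
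\[
0=(n+B)v_j+g\sum_{k\ne j}M_{jk}(v_j-v_k)=n\,v_j+g\sum_\tau\bigl(v_j-M_\tau v_{\tau(j)}\bigr).
\]
Here $\tau$ runs over all transpositions. Each map $(v_j)\mapsto(M_\tau v_{\tau(j)})$ is an involution that permutes the monomial coefficients, so the last sum is a nonnegative operator applied to $(v_j)$. Hence $v_j=0$, which proves (\ref{E}).

For the uniqueness of $h_g$, take the difference of two candidates. It is the sum of the permuted copies $\chi_y$ of a joint eigenfunction, with $\Pi_j\chi_y=iy_j\chi_y$, and it tends to zero along rays in $W$. The functions $e^{-ix\cdot z}\chi_y$ satisfy (\ref{sys}), and so lead to (\ref{G}), with $y,z$ replaced by $iy,iz$. On a real ray $x=r\xi$ the leading coefficient in (\ref{G}) is now imaginary, so $\bigl|\partial_r|G|^2\bigr|\le O(r^{-2})|G|^2$. It follows that $\chi_y=b_ye^{ir\xi\cdot y}+o(1)$, where the constants $b_y$ all vanish only if the $\chi_y$ vanish on the whole ray. On a generic ray the frequencies $\xi\cdot y$ are distinct, and $\sum_y\chi_y\to0$ forces all $b_y=0$. Such rays are dense, so the two candidates agree. This completes the proof of the theorem.

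\section{Conclusions and open issues}

The Calogero--anyon mapping holds for all $g\ge0$, and in particular in the anyonic range $0<g<1$. The factor $\Delta_z^g$ is the Calogero factor $\Delta_\xi^g$ evaluated at the peak $\xi=z$ of a Gaussian. Since $Q(0)$ does not depend on $z$, formula (\ref{h}) shows that $h_g/\Delta_z^g$ is entire and symmetric in $z$. Relation (\ref{map}) therefore extends to all complex anyon coordinates, with the same branch of $\Delta_z^g$ on both sides.

The argument relies on dilations of the coordinates. These are not available for the Sutherland and elliptic models, and the corresponding questions raised in \cite{OP} are not addressed here.

\end{document}
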